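\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{Th}{Theorem}
\theoremstyle{definition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ass}[Th]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\en}[1]{\|#1\|_{\mathcal E}}
\let\phi\varphi
\let\epsilon\varepsilon
\allowdisplaybreaks

\title{Sharp conditions for stochastic integration\\ with respect to cylindrical L\'evy processes\\ in spaces of martingale type $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We integrate predictable processes of summing operators, mapping into a Banach space of martingale type $p$, with respect to cylindrical L\'evy processes which need not have any moments. The integral is controlled by an optimal Orlicz function. Finite $p$-variation of the jumps is the exact condition for the integral to exist in all such spaces. We also determine which real L\'evy processes are integrators in at least one space whose best martingale type is $p$. For $1<p<2$ this class is strictly larger.
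\end{abstract}

\section{Introduction}

A cylindrical L\'evy process $L$ in a Banach space $E$ assigns a real L\'evy process $Lx^*$ to each $x^*\in E^*$, but in general it has no paths in $E$. Estimates for vector-valued integrals must therefore be derived from these projections. For integrands which are $p$-summing operators into a space $F$ of martingale type $p\in[1,2]$, Kosmala and Riedle \cite[Th.~7]{KR} prove
\begin{equation}\label{KRineq}
\E\Big\|\int_0^T\Psi\ud L\Big\|^p\le C\,\E\int_0^T\pi_p(\Psi(t))^p\ud t .
\end{equation}
They assume that $L$ has no Gaussian part, that the L\'evy measure of each $Lx^*$ integrates $|\beta|^p$ over $\R$, and that $F$ has the Radon--Nikodym property if $p=1$. A single exponent thus governs the geometry of $F$, the small jumps, the large jumps and the integrability in time.

Here we separate these roles. Theorem \ref{main} constructs the integral without any condition on the large jumps, provided that the summing exponent is adjusted to the available moments. It gives maximal inequalities in which an Orlicz function determined by $L$ replaces the $p$-th power, and it contains \eqref{KRineq}. For $p=2$ it applies to every cylindrical L\'evy process. The only additional hypothesis is the approximation property of $E^*$, used for summing exponents below $1$.

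It is then natural to expect that the remaining condition, on the small jumps, is necessary whenever $p$ is the best martingale type of $F$. This is true if $F$ contains the spaces $\ell^p_n$ uniformly, but we show that it is false in general, and we find the correct condition. Let $1<p<2$, consider a real L\'evy process without Gaussian part and with L\'evy measure $\nu$, and put
\begin{equation}\label{w}
w_j(\nu)=2^{-jp}\,\nu\big(2^{-j}<|\beta|\le 2^{1-j}\big),\qquad j\ge1.
\end{equation}
The process is an integrator in \emph{every} space of martingale type $p$ if and only if $\sum_j w_j<\infty$. It is an integrator in \emph{some} space whose best martingale type is $p$ if and only if $\sum_j w_j^\rho<\infty$ for some $\rho<\infty$.

In Hilbert spaces, integration with respect to arbitrary cylindrical L\'evy processes goes back to Jakubowski and Riedle \cite{JR}. Bod\'o and Riedle \cite{BR1,BR2} identify the largest space of integrands there, and their integral is applied to evolution equations in \cite{BCJR}. We do not enlarge that space. Their method is decoupling, whose two-sided form is tied to the UMD property; see Bod\'o and Yaroslavtsev \cite{BY}. The approach by $p$-summing operators is pursued further by Wang \cite{Wang}. For Poisson integrals in spaces of martingale type $p$ see Dirksen, Maas and van Neerven \cite{DMN}.

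Our construction combines a modular version of Schwartz's inequality \cite{Sch} with truncation arguments of the kind used for real semimartingales by Kwapie\'n and Woyczy\'nski \cite{KW}. The necessary conditions rest on extremal convex functions, as in Pisier's renorming theorem \cite{Pis}. For the converse we need spaces whose Rademacher type exceeds their martingale type. Such spaces were first found by Pisier \cite{PisEx}; ours are variants, on a tree, of the interpolation spaces of Pisier and Xu \cite{PX}.

Section \ref{prelim} fixes the notation, and Section \ref{summing} contains the modular inequality. The integral is constructed in Section \ref{integral}. We derive necessary conditions in Section \ref{necessary} and construct integrators of infinite $p$-variation in Section \ref{tree}.

\section{Preliminaries}\label{prelim}

Let $E$ and $F\ne\{0\}$ be real Banach spaces, with closed unit balls $B_E$ and $B_F$. As in \cite{KR}, $E^*$ is separable. We fix $T>0$ and a filtration $(\mathcal F_t)$ satisfying the usual conditions. Vector-valued random variables and processes are separably valued. The constant $C$ may change from line to line.

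A \emph{cylindrical random variable} is a continuous linear map $Y\colon E^*\to L^0(\Omega)$. It has \emph{weak order} $s$ if it maps into $L^s(\Omega)$; it is then continuous into $L^s(\Omega)$ by the closed graph theorem. For an operator $u\colon E\to F$, we write $uY$ for the $F$-valued random variable with $y^*(uY)=Y(u^*y^*)$ for all $y^*\in F^*$, if there is one.

A \emph{cylindrical L\'evy process} is a family $(L(t))_{t\ge0}$ of cylindrical random variables whose finite-dimensional projections are $(\mathcal F_t)$-L\'evy processes. The characteristics of $Lx^*$ for the truncation $\beta\1_{\{|\beta|\le1\}}$ are denoted by $(a(x^*),\sigma^2(x^*),\nu_{x^*})$. For real L\'evy processes we refer to \cite{Sato}.

For $0<s<\infty$ let $\Pi_s(E,F)$ be the space of $s$-summing operators, with quasi-norm $\pi_s$. We have $\|u\|\le\pi_s(u)$, with equality for operators of rank one. By Pietsch's theorem \cite{DJT,Mau}, each $u\in\Pi_s(E,F)$ admits a probability measure $\mu$ on $B_{E^*}$ with
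\begin{equation}\label{pietsch}
\|ux\|^s\le\pi_s(u)^s\int|x^*(x)|^s\,\mu(\mathrm dx^*)\qquad\text{for all }x\in E.
\end{equation}

The space $F$ has \emph{martingale type} $p$ if $\E\|\sum d_k\|^p\le C\sum\E\|d_k\|^p$ for all finite martingale difference sequences. It has \emph{type} $p$ if this holds for $d_k=\epsilon_ky_k$, with $y_k\in F$ and independent random signs $\epsilon_k$. The martingale type $p$ is \emph{optimal} if $F$ has no larger one. We use the following results.
\begin{itemize}
\item[(G1)] If $\|x+y\|+\|x-y\|\le2+C\|y\|^p$ whenever $\|y\|\le\|x\|=1$, then $F$ has martingale type $p$ \cite{Pis}.
\item[(G2)] Let $1<p_1\le2$. If $(\E\|M_n\|^2)^{1/2}\le Cn^{1/p_1}$ for all $n$ and all finitely valued martingales with $M_0=0$ and increments in $B_F$, then $F$ has every martingale type $p<p_1$ \cite[Lem.~3.1 and Th.~3.1]{Pis}.
\item[(G3)] If $1\le p<2$ and $F$ has no type larger than $p$, then $F$ contains the spaces $\ell^p_n$ uniformly \cite{MP}. This provides, for each $n$, vectors $e_1,\dots,e_n\in B_F$ with $\|\sum c_ke_k\|\ge\frac12(\sum|c_k|^p)^{1/p}$.
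\end{itemize}

\section{Some inequalities for summing operators}\label{summing}

From now on, $E^*$ is assumed to have the approximation property whenever $s<1$. The next lemma is essentially due to Schwartz \cite{Sch} and Kwapie\'n. We give a proof to show that no condition on $F$ is needed. It is the only place where our hypotheses on $E$ are used.

\begin{Lem}\label{schwartz}
If $u\in\Pi_s(E,F)$ and $Y$ has weak order $s$, then $uY$ exists and
\[\E\|uY\|^s\le\sup_{\|x^*\|\le\pi_s(u)}\E|Yx^*|^s.\]
\end{Lem}

\begin{proof}
Since $E^*$ is separable, the measure in \eqref{pietsch} is Borel for the norm topology.

Let $s\ge1$. Then $u=vj$, where $j\colon E\to L^s(\mu)$ is the canonical map and $v$ is defined on the closure $H$ of $jE$, with $\|v\|\le\pi_s(u)$. The function $x^*\mapsto Yx^*$ defines an element $Z$ of $L^s(\mu;L^s(\Omega))=L^s(\Omega;L^s(\mu))$, and $g(Z)=Y(j^*g)$ for $g\in L^s(\mu)^*$. As $L^s(\mu)$ is separable, $H$ is the intersection of the kernels of countably many $g$, each with $j^*g=0$. Hence $Z\in H$ a.s., and $uY=vZ$ satisfies the estimate.

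Let $s<1$. A separable dual with the approximation property admits a bounded sequence of finite rank operators $S_n$ on $E$ with $S_n^*\to\mathrm{Id}$ strongly \cite[Sec.~3]{Cas}. The variables $S_nY$ exist, and by \eqref{pietsch} and dominated convergence
\[\E\|uS_nY-uS_mY\|^s\le\pi_s(u)^s\int\E|Y(S_n^*-S_m^*)x^*|^s\,\mu(\mathrm dx^*)\to0 .\]
The limit of $uS_nY$ is $uY$. The same bound with $S_m$ replaced by $0$ gives the estimate.
\end{proof}

We now replace the power by a general function. For $s<1$ we use Nikishin's exhaustion argument, which also underlies Maurey's theorem that $\Pi_s$ does not depend on $s<1$; see \cite{Mau}.

\begin{Th}\label{transfer}
Let $u\in\Pi_s(E,F)$, let $Y$ be a cylindrical random variable and let $G\colon\R_+\to\R_+$ be non-decreasing with $G(0)=0$. If $s\ge1$, assume also that $Y$ has weak order $s$ and that $G(t)/t^s$ is non-decreasing. Then $uY$ exists and, with $c_s$ depending only on $s$,
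\[\E\, G(\|uY\|)\le4\sup_{\|x^*\|\le c_s\pi_s(u)}\E\, G(|Yx^*|).\]
\end{Th}

\begin{proof}
Once $uY$ exists, it suffices to bound $m=\E[G(\|uY\|)\1_B]$ for $B=\{0<\|uY\|\le n\}$, and we may assume $m>0$.

Let $s\ge1$. The variable $W=\1_BG(\|uY\|)/\|uY\|^s$ is bounded. Lemma \ref{schwartz} applied to $W^{1/s}Y$ gives $m\le\sup_{\|x^*\|\le\pi_s(u)}\E[W|Yx^*|^s]$. Distinguishing whether or not $2|Yx^*|\le\|uY\|$, we find
\[2^sW|Yx^*|^s\le G(\|uY\|)\1_B+G(2|Yx^*|).\]
Taking expectations proves the claim with $c_s=2$.

Let $s<1$. We first show that if $P(|Yx^*|>1)\le\delta$ for all $x^*\in B_{E^*}$, then some event $A$ satisfies
\begin{equation}\label{nik}
P(A)\ge1-2\delta,\qquad \sup_{x^*\in B_{E^*}}\E[\1_A|Yx^*|^s]\le(1-s)^{-1}.
\end{equation}
Choose a maximal family of disjoint non-null events $B_i$ for which there are $x_i^*$ with $\|x_i^*\|\le P(B_i)$ and $|Yx_i^*|>1$ on $B_i$. All sums $\sum_{i\le k}\pm x_i^*$ lie in $B_{E^*}$. At each point of $B_1\cup\dots\cup B_k$, at least half of the choices of signs give $|\sum_{i\le k}\pm Yx_i^*|>1$. Hence $P(\bigcup B_i)\le2\delta$. On the complement $A$ of this union, maximality gives $P(A\cap\{|Yx^*|>t\})\le1/t$ for $x^*\in B_{E^*}$, which implies \eqref{nik}.

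For each $\delta$, a small multiple of an arbitrary $Y$ satisfies the hypothesis of \eqref{nik}. By Lemma \ref{schwartz}, $uY$ therefore exists on events of probability arbitrarily close to $1$, and so it exists.

Finally let $c_s=(3/(1-s))^{1/s}$ and $c=c_s\pi_s(u)$. Consider $Y'=cY/\|uY\|$ under the probability measure $P'=m^{-1}G(\|uY\|)\1_B\,P$, so that $\|uY'\|=c$. If $P'(|Y'x^*|>1)\le\frac14$ for all $x^*\in B_{E^*}$, then \eqref{nik} and Lemma \ref{schwartz} give $c^s/2\le\pi_s(u)^s/(1-s)$, which is false. Thus $P'(|Yx^*|>\|uY\|)>\frac14$ for some $x^*$ with $\|x^*\|\le c$, and then $\E\, G(|Yx^*|)\ge m/4$.
\end{proof}

\section{Radonified increments and the stochastic integral}\label{integral}

Fix $p\in[1,2]$, $q\in[0,\infty)$ and $s>0$. Put $\Phi(t)=t^p$ for $0\le t\le1$ and $\Phi(t)=t^q$ for $t>1$. The following is assumed throughout this section.

\begin{Ass}\label{ass}
Either $s<1$ or $s\le p\wedge q$. For every $x^*\in E^*$ we have $\sigma^2(x^*)=0$ if $p<2$, and
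\[m(x^*):=\int_\R\Phi(|\beta|)\,\nu_{x^*}(\mathrm d\beta)<\infty .\]
\end{Ass}

For $q=0$ this places no restriction on the large jumps, and for $q=0$, $p=2$ it places none on $L$. Define $\kappa=|a|+\sigma^2+m$ and
\[\phi(\lambda)=\sup_{\|x^*\|\le\lambda}\kappa(x^*),\qquad
\|g\|_\phi=\inf\Big\{\lambda>0:\int_0^T\phi\big(g(t)/\lambda\big)\ud t\le1\Big\}.\]

\begin{Lem}\label{phi}
The function $\phi$ is finite and $\phi(0+)=0$. Moreover, $\phi(2\lambda)\le C\phi(\lambda)$ and $\phi(\delta\lambda)\le2\delta^{q\wedge1}\phi(\lambda)$ for $0<\delta\le1$, where $C$ depends only on $p$ and $q$.
\end{Lem}

\begin{proof}
Both inequalities follow from
\[a(cx^*)=c\,a(x^*)+\int c\beta\big(\1_{\{|c\beta|\le1\}}-\1_{\{|\beta|\le1\}}\big)\,\nu_{x^*}(\mathrm d\beta),\]
together with $\Phi(2t)\le2^{p\vee q}\Phi(t)$, $\Phi(\delta t)\le\delta^{q\wedge1}\Phi(t)$, and $\delta t\le\delta^{q\wedge1}\Phi(t)$ for $1<t\le1/\delta$.

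It remains to show that $\kappa(x^*)\to0$ as $x^*\to0$. The law of $L(1)x^*$ depends continuously on $x^*$. By the convergence theorem for infinitely divisible laws \cite[Th.~8.7]{Sato}, $a$ and $\sigma^2$ tend to $0$ at the origin, and $m$ is lower semicontinuous. Since $m(x^*/n)\to0$ for each $x^*$, Baire's theorem shows that $\{m\le\epsilon\}$ has an interior point. The L\'evy measure of the pair $(Lx^*,Lz^*)$ gives $m(x^*-z^*)\le C(m(x^*)+m(z^*))$. Hence $m\le2C\epsilon$ near the origin.
\end{proof}

\begin{Lem}\label{incr}
Let $u\in\Pi_s(E,F)$ and $\eta:=h\phi(\pi_s(u))\le1$. Then $X=uL(h)$ satisfies
\[\E\,\Phi(\|X\|)+\big\|\E[X\1_{\{\|X\|\le1\}}]\big\|\le C\eta,\]
where $C$ depends only on $p,q,s$.
\end{Lem}

\begin{proof}
Let $\|x^*\|\le\pi_s(u)$. Write $Z=L(h)x^*=Z_0+Z_1$, where $Z_1$ is the sum of the jumps of modulus larger than $1$. All cumulants of $Z_0$ have modulus at most $\eta$, so $\E Z_0^{2n}\le C_n\eta$ for each $n$. The Burkholder--Davis--Gundy inequality gives $\E|Z_0|^p\le C\eta$. Hence $\E\,\Phi(|Z_0|)\le C\eta$.

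The number of terms in $Z_1$ is Poisson with mean at most $\eta$, and $\Phi(|\beta_1+\dots+\beta_n|)\le n^q\sum|\beta_i|^q$ if all $|\beta_i|>1$. Thus $\E\,\Phi(|Z_1|)\le C\eta$, and so $\E\,\Phi(|Z|)\le C\eta$. Theorem \ref{transfer} shows that $X$ exists and $\E\,\Phi(\|X\|)\le C\eta$.

Next, $Z_0$ and $Z_1$ are independent, $|\E Z_0|\le\eta$, and
\[\big|Z\1_{\{|Z|\le1\}}-Z_0\big|\le|Z_0|^p+(1+|Z_0|)\1_{\{Z_1\ne0\}} .\]
Therefore $|\E[Z\1_{\{|Z|\le1\}}]|\le C\eta$. For $x^*=u^*y^*$ with $y^*\in B_{F^*}$, this expectation differs from $y^*(\E[X\1_{\{\|X\|\le1\}}])$ by at most $P(\|X\|>1)\le C\eta$.
\end{proof}

In particular, $uL$ is stochastically continuous. It is thus an $F$-valued L\'evy process, and we take a c\`adl\`ag version. A process is \emph{simple} if $\Psi=\sum_k\Psi_k\1_{(t_{k-1},t_k]}$ for a finite partition of $[0,T]$, where $\Psi_k$ is $\mathcal F_{t_{k-1}}$-measurable and takes finitely many values in $\Pi_s(E,F)$. Its integral is
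\[I(\Psi)(t)=\sum_k\sum_u\1_{\{\Psi_k=u\}}\big(uL(t_k\wedge t)-uL(t_{k-1}\wedge t)\big).\]
Let $\Lambda_\phi$ be the space of predictable $\Pi_s(E,F)$-valued processes with $\int_0^T\phi(\pi_s(\Psi))\ud t<\infty$ a.s. We say that $\Psi_n\to\Psi$ in $\Lambda_\phi$ if $\int_0^T\phi(\pi_s(\Psi_n-\Psi))\ud t\to0$ in probability.

\begin{Th}[stochastic integral]\label{main}
Let $F$ have martingale type $p$ and let Assumption \ref{ass} hold. Then $I$ extends uniquely to a continuous linear map from $\Lambda_\phi$ to the adapted c\`adl\`ag $F$-valued processes, equipped with uniform convergence in probability. For $\lambda>0$ and $0<r\le q$,
\begin{align}
P\Big(\sup_{t\le T}\|I(\Psi)(t)\|>\lambda\Big)&\le C\,\E\Big[1\wedge\int_0^T\phi\big(\pi_s(\Psi(t))/\lambda\big)\ud t\Big],\label{tail}\\
\E\sup_{t\le T}\|I(\Psi)(t)\|^r&\le C\,\E\,\|\pi_s(\Psi)\|_\phi^r .\label{mom}
\end{align}
Inequality \eqref{tail} includes the case $q=0$. The constants depend only on the exponents and on the martingale type constant of $F$.
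\end{Th}

\begin{proof}
Let $\Psi$ be simple. Put $S_k=I(\Psi)(t_k)$, $d_k=S_k-S_{k-1}$, $S^*=\max\|S_k\|$, $d^*=\max\|d_k\|$ and
\[A_k(\lambda)=\int_0^{t_k}\phi(\pi_s(\Psi)/\lambda)\ud t .\]
The variable $A_k(\lambda)$ is $\mathcal F_{t_{k-1}}$-measurable; let $A(\lambda)$ be its final value. Since the partition can be refined, it suffices to estimate $S^*$.

\emph{Step 1: proof of \eqref{tail}.} By scaling we take $\lambda=1$. Replacing $\Psi_k$ by $0$ when $A_k(1)>1$ changes nothing on $\{A(1)\le1\}$, so we may assume $A(1)\le1$. Let $\bar d_k=d_k\1_{\{\|d_k\|\le1\}}$ and $b_k=\E[\bar d_k|\mathcal F_{t_{k-1}}]$. Lemma \ref{incr}, applied conditionally, and martingale type $p$ give
\[P(d^*>1)+\E\sum_k\|b_k\|+\E\Big\|\sum_k(\bar d_k-b_k)\Big\|^p\le C\,\E A(1).\]
The inequalities of Markov and Doob yield \eqref{tail}.

\emph{Step 2: proof of \eqref{mom}.} Let $N=\|\pi_s(\Psi)\|_\phi$ and $N_k=\|\pi_s(\Psi)\1_{[0,t_k]}\|_\phi$. The event $B_{k,n}=\{2^{n-1}\le N_k<2^n\}$ belongs to $\mathcal F_{t_{k-1}}$, and $A_k(2^n)\le1$ on it. Since $t^r\le\Phi(t)$ for $t>1$, Lemma \ref{incr} gives
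\[\sum_k\E\big[\|d_k\|^r\1_{\{\|d_k\|>2^n\}}\1_{B_{k,n}}\big]\le C2^{nr}P(N\ge2^{n-1}).\]
On $\{N_k=0\}$ we have $d_k=0$ by Lemmas \ref{phi} and \ref{incr}. Summing over $n\in\mathbb Z$, we obtain $\E(d^*)^r\le C\,\E N^r$.

We now use Burkholder's good-$\lambda$ method \cite{Bur}. On $\{N<\delta\lambda\}$ we have $A(\lambda)\le2\delta^{q\wedge1}$. Apply \eqref{tail} to the integrand which equals $\Psi_k$ if $\max_{i<k}\|S_i\|>\lambda$ and $A_k(\lambda)\le2\delta^{q\wedge1}$, and equals $0$ otherwise. This gives
\[P(S^*>3\lambda,\ d^*\le\lambda,\ N<\delta\lambda)\le C\delta^{q\wedge1}P(S^*>\lambda).\]
As $\E(S^*)^r<\infty$, integration against $\lambda^{r-1}\mathrm d\lambda$ with $\delta$ small proves \eqref{mom}.

\emph{Step 3: extension.} For $\Psi\in\Lambda_\phi$, the processes $\Psi\1_{\{\pi_s(\Psi)\le n\}}$ converge to $\Psi$ in $\Lambda_\phi$. A bounded predictable process is the $\mathrm dt\otimes P$-a.e.\ limit of uniformly bounded simple processes $\Psi_n$. Since $\phi(0+)=0$, these converge in $\Lambda_\phi$, and $\|\pi_s(\Psi_n-\Psi)\|_\phi\to0$ a.s.\ and boundedly. By Lemma \ref{phi}, the functional $\int\phi(\pi_s(\cdot))\ud t$ satisfies the triangle inequality up to a constant, and so does $\|\pi_s(\cdot)\|_\phi$ if $q>0$. Hence \eqref{tail} provides the extension, and both estimates carry over by Fatou's lemma.
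\end{proof}

\begin{Rem}
Let $q=s=r=p$. Then $m$ and $\sigma^2$ are $p$-homogeneous and $|a(x^*)|\le|\E L(1)x^*|+m(x^*)$. Thus $\phi(\lambda)\le C(\lambda+\lambda^p)$ and $\|g\|_\phi\le C\|g\|_{L^p(0,T)}$, with constants depending on $L$ and $T$. So \eqref{mom} contains \eqref{KRineq}. It adds the supremum over time, allows a Gaussian part for $p=2$, and dispenses with the Radon--Nikodym property for $p=1$.
\end{Rem}

\begin{Exa}
If $\E e^{iL(1)x^*}=\exp(-\|x^*\|^\alpha)$ and $q<\alpha<p$, then $\phi(\lambda)=c\lambda^\alpha$. In Hilbert spaces, estimates of the resulting form are due to Kosmala and Riedle \cite{KR2}.
\end{Exa}

\begin{Exa}
The restriction $s\le p$ is needed even if all moments exist. Let $T=1$, $E=c_0$ and $L(t)x^*=\sum x_i^*P_i(t)$, with independent standard Poisson processes $P_i$. For $s>p$ the space $F=\ell^p(\ell^s)$ has martingale type $p$. On $((k-1)/n,k/n]$ let $\Psi$ map $x$ to the vector $n^{-1/s}(x_1,\dots,x_n,0,\dots)$ in the $k$-th copy of $\ell^s$. Then $\pi_s(\Psi)\le1$. However, $n^{p/s}\|I(\Psi)(1)\|^p$ dominates a binomial variable with parameters $n$ and $1-e^{-1}$, so $\|I(\Psi)(1)\|\to\infty$ in probability.
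\end{Exa}

\section{Necessary conditions}\label{necessary}

We first show that $\phi$ cannot be improved, for instance in $F=\ell^p$.

\begin{Pro}\label{opt}
In the setting of Theorem \ref{main}, let $F$ contain the spaces $\ell^p_n$ uniformly, and let $g_n\ge0$ be deterministic step functions. Then $\int_0^T\phi(g_n)\ud t\to0$ if and only if
\[\sup\big\{\E\,\Phi(\|I(\Psi)(T)\|):\Psi\text{ simple},\ \pi_s(\Psi)\le g_n\big\}\to0 .\]
\end{Pro}

\begin{proof}
If $\int\phi(g_n)\ud t\to0$, then $\|g_n\|_\phi\to0$ by Lemma \ref{phi}, and Theorem \ref{main} applies.

Conversely, choose $E^*$-valued step functions $x_n^*$ with $\|x_n^*\|\le g_n$ and $\kappa(x_n^*)\ge\phi(g_n)/2$. By changing signs we arrange that $a(x_n^*)\ge0$. Let $Z_n=\int x_n^*\ud L$, and let $\mu_n=\int_0^T\nu_{x_n^*(t)}\ud t$ be the L\'evy measure of $Z_n(T)$. The integrands $x_n^*\otimes y$ with $\|y\|=1$ show that $Z_n(T)\to0$ in probability. Hence $\int(a+\sigma^2)(x_n^*)\ud t\to0$.

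Next use $x_n^*\otimes e_k$ on the $k$-th interval of a fine partition, with $e_k$ as in (G3). By Fatou's lemma, $V_n=(\sum_t|\Delta Z_n(t)|^p)^{1/p}$ satisfies $\E\,\Phi(V_n)\to0$. Now
\[\E e^{-V_n^p}=\exp\Big(-\int(1-e^{-|\beta|^p})\ud\mu_n\Big),\qquad
\E\,\Phi(V_n)\ge e^{-\mu_n(|\beta|>1)}\int_{|\beta|>1}\Phi(|\beta|)\ud\mu_n .\]
It follows that $\int m(x_n^*)\ud t=\int\Phi(|\beta|)\ud\mu_n\to0$.
\end{proof}

We now drop Assumption \ref{ass}. We only require that $s<1$ or that $L$ has weak order $s$, so that simple processes can be integrated.

\begin{Def}
The process $L$ is an \emph{integrator in} $F$ if the variables $I(\Psi)(T)$, for simple $\Psi$ with $\pi_s(\Psi)\le1$, are bounded in probability. For a real L\'evy process we take $E=\R$, so that the integrands have values in $B_F$.
\end{Def}

For a convex function $U\colon F\to\R$ put
\[D(x,y)=\tfrac12\big(U(x+y)+U(x-y)\big)-U(x).\]
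The function $D(x,\cdot)$ is convex, even and zero at the origin. In particular, it is non-negative and non-decreasing along rays. The next lemma allows the scale at which $U$ is smooth to depend on the point.

\begin{Lem}\label{scales}
Let $1\le p<2$ and $b>0$. Suppose that for each $\epsilon>0$ there are a convex function $U$ with $\|x\|\le U(x)\le\|x\|+b$ and a finite set $\mathcal S\subset(0,1]$ such that
\[\min_{t\in\mathcal S}\ t^{-p}\sup_{\|y\|\le t}D(x,y)\le\epsilon\qquad\text{for all }x\in F.\]
Then $F$ has a martingale type larger than $p$.
\end{Lem}

\begin{proof}
All martingales in this proof are finitely valued and start at $0$. Let $\alpha(n)$ be the supremum of $\E\|M_n\|$ over those with increments in $B_F$; note that $\alpha(n)\to\infty$. Fix $\epsilon$ with $8(b+3)(3\epsilon)^{1/p}\le\frac12$, and take the corresponding $U$ and $\mathcal S$. Convexity and the upper bound make $U$ $1$-Lipschitz. Put $\delta=(b+3)/\alpha(n)$ and $n_t=\lceil2\epsilon t^pn\rceil$. Let $n$ be so large that $\delta\le t/4$ and $n_t\le3\epsilon t^pn$ for all $t\in\mathcal S$.

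Suppose that $\delta\alpha(n_t)\le t/8$ for all $t\in\mathcal S$. We show by induction on $k$ that
\begin{equation}\label{ind}
\E\, U(x+M_k)\le U(x)+k/n+1
\end{equation}
for all $x$ and all martingales with increments in $\delta B_F$. Let $t$ attain the minimum at $x$. If $k<n_t$, then \eqref{ind} follows from the Lipschitz property. Otherwise let $\tau=n_t\wedge\min\{i:\|M_i\|>t/4\}$. Then $\|M_\tau\|\le t/2$. Doob's inequality gives $P(\tau<n_t)\le\frac12$, so $\E\tau\ge\epsilon t^pn$. With an independent copy $M'_\tau$ of $M_\tau$, Jensen's inequality gives
\[\E\, U(x+M_\tau)\le U(x)+\E\, D(x,M_\tau-M_\tau')\le U(x)+\epsilon t^p .\]
Since $\tau\ge1$, the induction hypothesis applies conditionally after $\tau$. It bounds $\E\, U(x+M_k)$ by $\E\, U(x+M_\tau)+(k-\E\tau)/n+1$, and \eqref{ind} follows.

For $x=0$ and $k=n$, \eqref{ind} gives $b+3\le b+2$, which is absurd. Hence $\delta\alpha(n_t)>t/8$ for some $t\in\mathcal S$. As $1/t\le(3\epsilon n/n_t)^{1/p}$, this implies
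\[n^{-1/p}\alpha(n)\le\tfrac12\,n_t^{-1/p}\alpha(n_t).\]
Here $2\epsilon(\min\mathcal S)^pn\le n_t<n$. Iteration therefore yields $\alpha(n)\le Cn^{1/p_1}$ for some $p_1\in(p,2]$. For increments in $B_F$, repeated stopping gives $P(\max_{k\le n}\|M_k\|>l(2\alpha(n)+1))\le2^{-l}$. So the same bound holds in $L^2$, and (G2) applies.
\end{proof}

\begin{Th}\label{nec}
Let $1\le p<2$, let $F$ have no martingale type larger than $p$, and let $L$ be an integrator in $F$. Then $\sigma^2(x^*)=0$ and $\sum_jw_j(\nu_{x^*})^\rho<\infty$ for every $x^*\in E^*$, where
\begin{enumerate}
\item[\rm(a)] $\rho=1$ if $p=1$ or if $F$ has no type larger than $p$;
\item[\rm(b)] $\rho=p_1/(p_1-p)$ if $F$ has type $p_1>p$.
\end{enumerate}
\end{Th}

\begin{proof}
Integrands of rank one show that the real process $Z=Lx^*$ is an integrator in $F$. Write $w_j=w_j(\nu_{x^*})$ and $n_j=2^{jp}w_j$.

If $F$ has no type larger than $p$, then by (G3) the sums $\sum_k|Z(t_k)-Z(t_{k-1})|^p$ over all partitions are bounded in probability. Hence $\sum_{t\le T}|\Delta Z(t)|^p<\infty$ a.s., which means that $\sum w_j<\infty$. The other assertions will follow from Lemma \ref{scales}.

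\emph{Step 1: a convex function.} Subtracting a process of finite variation from $Z$, we obtain a centred L\'evy process $M$ with the same Gaussian part and small jumps, and with no jumps of modulus larger than $1$. It is again an integrator. Choose $R$ with $P(\|\int_0^Ty\ud M\|>R)\le\frac14$ for all simple $B_F$-valued $y$.

Let $h=T/n$ and let $\xi_1,\xi_2,\dots$ be independent copies of $M(h)$. Consider the sums $S_k=\sum_{i\le k}y_i\xi_i$, where $y_i\in B_F$ is a finitely valued Borel function of $\xi_1,\dots,\xi_{i-1}$. Let $b_n<\infty$ be the supremum of $\E\|S_n\|$ over such sums. The level $R$ is exceeded by time $n$ with probability at most $\frac14$, as we see by stopping at the first exceedance. Conditioning at that time gives
\[b_n\le R+2\,\E\sup_{t\le T}|M(t)|+b_n/4 .\]
Hence $b_n\le b$ with $b$ independent of $n$. Splitting into blocks of length $n$, we get $\E\|S_\tau\|\le b\,\E\lceil\tau/n\rceil$ for bounded stopping times $\tau$. Therefore
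\[U(x)=\sup_{(y_i),\,\tau}\E\big[\|x+S_\tau\|-b\tau/n\big]\]
is convex and satisfies $\|x\|\le U(x)\le\|x\|+b$.

Let $y\in B_F$. Start with $y_1=\pm y$ and continue nearly optimally from $x\pm\xi_1y$. Finitely many continuations suffice, since the expectations are $1$-Lipschitz in $x$ and stopping at once loses at most $b$. This gives $\E\, U(x\pm\xi_1y)\le U(x)+b/n$, and so
\begin{equation}\label{bell}
\E\, D(x,\xi_1y)\le bh/T\qquad\text{for }x\in F,\ y\in B_F.
\end{equation}

\emph{Step 2: the Gaussian part and the case $p=1$.} If $\sigma^2(x^*)>0$, then $P(|\xi_1|>\sqrt h)$ is bounded away from $0$ as $h\to0$. By \eqref{bell}, $D(x,y)\le Ch$ for $\|y\|\le\sqrt h$. Lemma \ref{scales} with $\mathcal S=\{\sqrt h\}$ then contradicts the hypothesis on $F$.

Fix $J$. The measures $h^{-1}P(\xi_1\in\cdot)$ converge vaguely on $\R\setminus\{0\}$ to the L\'evy measure of $M$. For small $h$ we thus have $P(2^{-j}<|\xi_1|<2^{2-j})\ge hn_j/2$ for all $j\le J$. At most two of these events occur together, so \eqref{bell} gives
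\begin{equation}\label{dini}
\sum_{j\le J}n_jD(x,2^{-j}y)\le4b/T\qquad\text{for }x\in F,\ y\in B_F.
\end{equation}
If $p=1$, convexity bounds the left side from below by $2^JD(x,2^{-J}y)\sum_{j\le J}w_j$. Lemma \ref{scales} with $\mathcal S=\{2^{-J}\}$ therefore excludes $\sum w_j=\infty$.

\emph{Step 3: proof of {\rm(b)}.} Let $c_j>0$ with $\sum_{j\le J}c_j^{p_1}=1$, and let $y_j\in B_F$. By type $p_1$ there is $R_1\ge1$, depending only on $F$, such that $Y=R_1^{-1}\sum\epsilon_jc_jy_j$ lies in $B_F$ with probability at least $\frac34$. Let $Y^j$ be obtained from $Y$ by reversing $\epsilon_j$, and put $t_j=2^{-j}c_j/R_1$. Since $t_jy_j=\pm2^{-j}(Y-Y^j)/2$,
\[D(x,t_jy_j)\le\tfrac12\big(D(x,2^{-j}Y)+D(x,2^{-j}Y^j)\big).\]
The event $\{Y,Y^j\in B_F\}$ has probability at least $\frac12$. Integrating over it gives $D(x,t_jy_j)\le2\,\E[D(x,2^{-j}Y)\1_{\{Y\in B_F\}}]$. The $y_j$ are arbitrary, so by \eqref{dini}
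\[\sum_{j\le J}n_j\sup_{\|y\|\le t_j}D(x,y)\le8b/T,\qquad\text{while}\qquad\sum_{j\le J}n_jt_j^p=R_1^{-p}\sum_{j\le J}w_jc_j^p .\]
The exponents $\rho$ and $p_1/p$ are conjugate. If $\sum w_j^\rho=\infty$, the last sum can thus be made arbitrarily large. Lemma \ref{scales} with $\mathcal S=\{t_1,\dots,t_J\}$ then gives a contradiction.
\end{proof}

Theorems \ref{main} and \ref{nec} combine to an exact criterion.

\begin{Cor}\label{exact}
Let $1\le p<2$ and let $F$ have martingale type $p$ and no type larger than $p$, for example $F=\ell^p$. Let $s<1$, or let $s\le p$ and $L$ have weak order $s$. Then $L$ is an integrator in $F$ if and only if $\sigma^2(x^*)=0$ and $\int(|\beta|^p\wedge1)\,\nu_{x^*}(\mathrm d\beta)<\infty$ for all $x^*\in E^*$. In that case $L$ is an integrator in every space of martingale type $p$.
\end{Cor}

\section{Integrators of infinite $p$-variation}\label{tree}

We show that summability of some power of $w_j$ is all that martingale type can enforce.

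\begin{Th}\label{counter}
Let $1<p<2$ and $1\le\rho<\infty$. There is a Banach space of optimal martingale type $p$ in which every real L\'evy process without Gaussian part and with $\sum_jw_j(\nu)^\rho<\infty$ is an integrator.
\end{Th}

By rescaling time we take $T=1$. The letters $q$ and $r$ receive a new meaning in this section. Choose $q\in(p,2)$ with $q/(q-p)>\rho$, and put
\[\gamma=q/p-1\in(0,1),\qquad r=q-\gamma\in(1,2),\qquad\theta=r/q .\]
Let $\mathbb T$ be the rooted binary tree, each edge being an interval of length $1$. Let $A_0$ consist of the bounded continuous functions on $\mathbb T$ which vanish at the root, with the supremum norm. Let $A_1$ consist of the locally absolutely continuous functions which vanish at the root and have finite norm $\|f'\|_r=\|f'\|_{L^r(\mathbb T)}$. Derivatives are taken away from the root. Our space is the real interpolation space $F=(A_0,A_1)_{\theta,q}$, with
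\[\|f\|^q=\int_0^\infty k_t(f)^q\,\frac{\mathrm dt}t,\qquad k_t(f)=t^{-\theta}\inf_{f=f_0+f_1}\big(\|f_0\|_\infty^q+t^q\|f_1'\|_r^q\big)^{1/q}.\]

Put $e(\lambda,f)=\inf\{\|(f-g)'\|_r:\|g\|_\infty\le\lambda,\ f-g\in A_1\}$. Apart from cases of equality, the quantity $\inf\max(\|f_0\|_\infty,t\|f_1'\|_r)$ exceeds $\lambda$ exactly when $t\,e(\lambda,f)>\lambda$. Fubini's theorem therefore gives
\begin{equation}\label{enorm}
\|f\|^q\asymp\int_0^\infty\lambda^{\gamma}e(\lambda,f)^r\,\frac{\mathrm d\lambda}\lambda .
\end{equation}
This has two consequences.
\begin{itemize}
\item[(F1)] If $f=\sum_{l\in\mathbb Z}f_l$ is a finite sum with $\|f_l\|_\infty\le b2^l$, then $\|f\|^q\le Cb^\gamma\sum2^{l\gamma}\|f_l'\|_r^r$.
\item[(F2)] Each $f\in F$ is the sum in $F$ of a series $\sum f_l$ with $\|f_l\|_\infty\le2^l$ and $\sum2^{l\gamma}\|f_l'\|_r^r\le C\|f\|^q$.
\end{itemize}
For (F1), use $e(b2^{l+1},f)\le\sum_{i>l}\|f_i'\|_r$ and Hardy's inequality. For (F2), take $f_l=g_l-g_{l-1}$, where $g_l$ attains $e(2^{l-1},f)$ within a factor $2$. This series converges to $f$ in $A_0+A_1$, and it converges in $F$ by (F1).

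The upper bound in the next lemma is a standard computation for real interpolation spaces; compare \cite{Bea}.

\begin{Lem}\label{type}
The space $F$ has optimal martingale type $p$.
\end{Lem}

\begin{proof}
Let $0<\|y\|\le\|x\|=1$ and $\lambda=\|y\|^{p-p/r}$. Then $\lambda^\theta\|y\|=\|y\|^p$ and $\lambda^{\theta-1}\|y\|=\|y\|^{p/r}$. Since $q\le2$, Clarkson's inequality gives
\[\tfrac12\big(\|f+g\|_r^q+\|f-g\|_r^q\big)\le\big(\|f\|_r^r+\|g\|_r^r\big)^{q/r}.\]
Decompose $x$ nearly optimally for $b=k_t(x)$, and $y$ nearly optimally for $c=k_{\lambda t}(y)$. Using the triangle inequality in $A_0$ and Clarkson's inequality in $A_1$, we obtain
\[\tfrac12\big(k_t(x+y)^q+k_t(x-y)^q\big)\le b^q+C\big(b^{q-1}\lambda^\theta c+b^{q-r}(\lambda^{\theta-1}c)^r+(\lambda^{\theta-1}c)^q\big).\]
Integration and H\"older's inequality give $\frac12(\|x+y\|^q+\|x-y\|^q)\le1+C\|y\|^p$, so (G1) applies.

For a vertex $v$ with children $v^\pm$, let $y_v$ have derivative $\pm1$ on the edge from $v$ to $v^\pm$, and derivative $0$ elsewhere. Then $\|y_v\|\le C$. Let $v_0$ be the root and $v_k=v_{k-1}^{\epsilon_k}$. The martingale $M_n=\sum_{k\le n}\epsilon_ky_{v_{k-1}}$ satisfies $M_n(v_n)=n$. H\"older's inequality on the path to $v_n$ gives $e(n/2,M_n)^r\ge2^{-r}n$. By \eqref{enorm}, $\|M_n\|\ge cn^{(\gamma+1)/q}=cn^{1/p}$. This excludes every larger martingale type.
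\end{proof}

A \emph{signed Poisson process of rate} $n$ is a compound Poisson process with jumps $1$ and $-1$, each occurring at rate $n/2$. Let $N_1,\dots,N_J$ be independent signed Poisson processes of rates $n_1,\dots,n_J$, which jointly form a L\'evy process for the filtration. For real predictable $f_j$, the Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{bdg}
\E\sup_{t\le1}\Big|\sum_j\int_0^tf_j\ud N_j\Big|^r\le C\sum_jn_j\,\E\int_0^1|f_j|^r\ud t .
\end{equation}
We call a predictable $A_1$-valued process $\Psi$ \emph{admissible} if
\[\|\Psi(t)\|_\infty\le1\quad\text{and}\quad\en\Psi^r:=\E\int_0^1\|\Psi(t)'\|_r^r\ud t<\infty.\]
Primes always denote derivatives on $\mathbb T$.

The next lemma is the key step. It shows that, up to small errors, processes with very different rates have to share the energy $\en\Psi^r$ between them.

\begin{Lem}\label{key}
There is $c=c(r)$ with the following property. Let $0<\epsilon\le\min(\frac12,\frac1J)$, $n_1\ge\epsilon^{-c}$ and $n_{j+1}\ge\epsilon^{-c}n_j$. For each admissible $\Psi$ there are admissible $\Theta_j$ with $\sum_j\en{\Theta_j}^r\le3\en\Psi^r$ such that
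\[\int_0^1(\Psi-\Theta_j)\ud N_j=X_j+Y_j,\qquad\|X_j\|_\infty\le8\epsilon n_j,\qquad\E\|Y_j'\|_r^r\le C\epsilon n_j\en\Psi^r .\]
\end{Lem}

\begin{proof}
Put $K=\epsilon^{-c/2}$, $\lambda=\epsilon K$ and $\delta_j=K/n_j\le1$. We take $c\ge20$, so that $\lambda\ge1$ and $n_j\delta_i\le\epsilon^{10}$ for $i>j$. All operations below are pointwise on $\mathbb T$.

\emph{Step 1: construction of $\Theta_j$.} We define admissible $[0,1]$-valued processes $\chi_J,\dots,\chi_1$ in this order. Let
\[\bar\chi_j=1-\prod_{i>j}(1-\chi_i),\qquad\Psi_j=(1-\bar\chi_j)\Psi.\]
Cut $(0,1]$ into intervals of length $\delta_j$, the last one possibly shorter. For $t$ in the interval with left endpoint $t_0$ put
\[Z(t)=\int_{t_0}^t\Psi_j\ud N_j,\qquad\chi_j(t)=1\wedge\lambda^{-1}\sup_{t_0\le u<t}|Z(u)| .\]
We have $|\chi_j'|\le\lambda^{-1}\sup_u|Z(u)'|$ a.e. If $c$ is large enough, \eqref{bdg} and Doob's inequality give
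\begin{equation}\label{chi}
\en{\chi_j}^r\le CK\lambda^{-r}\en{\Psi_j}^r\le\epsilon^{10}\en{\Psi_j}^r,\qquad
\E[\chi_j(t)|\mathcal F_{t_0}]\le2\sqrt K/\lambda\le\epsilon^{10}.
\end{equation}
Since $|\bar\chi_j'|\le\sum_{i>j}|\chi_i'|$, downward induction yields
\begin{equation}\label{small}
\en{\Psi_j}\le2\en\Psi,\qquad\en{\bar\chi_j}\le\sum_i\en{\chi_i}\le2\epsilon^4\en\Psi .
\end{equation}
Let $g_j=\chi_j(1-\bar\chi_j)$ and $\Theta_j=g_j\Psi$. Then $\sum g_j\le1$ and $|\Theta_j'|\le g_j|\Psi'|+\sum_i|\chi_i'|$. Together with \eqref{small}, this proves the bound on $\sum\en{\Theta_j}^r$. It remains to integrate the two terms of
\[\Psi-\Theta_j=(1-\chi_j)\Psi_j+\bar\chi_j\Psi .\]

\emph{Step 2: the first term.} On each interval of Step 1, the weight $1-\chi_j$ is non-increasing and vanishes after $|Z|$ has reached $\lambda$. By summation by parts, the integral of $(1-\chi_j)\Psi_j$ over the interval is bounded by $\lambda+1$. Its integral over $(0,1]$ is thus bounded by $(\lambda+1)\lceil1/\delta_j\rceil\le4\epsilon n_j$. We include this integral in $X_j$.

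\emph{Step 3: the second term.} Now cut $(0,1]$ into $\lceil\epsilon n_j\rceil$ intervals $B$ of length at most $1/(\epsilon n_j)$. Let $\tau_1<\tau_2<\dots$ be the jump times of $N_j$ in $B$, and put $\psi_k=\Psi(\tau_k)\Delta N_j(\tau_k)$ and $z_k=\bar\chi_j(\tau_k)$. Write
\[\int_B\bar\chi_j\Psi\ud N_j=\sum_k\psi_kz_k=X_B+Y_B,\qquad X_B=\sum_k\psi_kz_k\prod_{l>k}(1-z_l).\]
For any numbers $z_k\in[0,1]$, telescoping gives $\sum_kz_k\prod_{l>k}(1-z_l)\le1$. Hence $|X_B|\le1$. The product rule and the same telescoping bound give
\[|Y_B'|\le\sum_k|\psi_k'|\zeta_k+2\sum_k|z_k'|,\qquad\zeta_k=1\wedge\sum_{l>k}z_l .\]
We have $\bar\chi_j\le\sum_{i>j}\chi_i$. Bound $\chi_i$ by $1$ up to time $\tau_k+\delta_i$, and use \eqref{chi} afterwards. The compensation formula then gives
\[\E[\zeta_k|\mathcal F_{\tau_k}]\le\sum_{i>j}n_j\Big(\delta_i+\frac{\epsilon^{10}}{\epsilon n_j}\Big)\le\epsilon^2 .\]
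Since $(\sum x_k)^r\le r\sum_kx_k(\sum_{l\le k}x_l)^{r-1}$ for $x_k\ge0$, it follows that
\[\E\Big(\sum_k|\psi_k'|\zeta_k\Big)^r\le r\,\E\sum_k|\psi_k'|\zeta_k\Big(\sum_{l\le k}|\psi_l'|\Big)^{r-1}\le r\epsilon^2\,\E\Big(\sum_k|\psi_k'|\Big)^r .\]
For real predictable $f$ we have $\E(\sum_k|f(\tau_k)|)^r\le C\epsilon^{-1}n_j\E\int_B|f|^r\ud t$. Indeed, the compensated sum is estimated as in \eqref{bdg}, and the compensator by H\"older's inequality. We apply this to $\Psi'$ and $\bar\chi_j'$, integrate over $\mathbb T$ and use \eqref{small}:
\[\sum_B\E\|Y_B'\|_r^r\le C\epsilon^{-1}n_j\big(\epsilon^2\en\Psi^r+\en{\bar\chi_j}^r\big)\le C\epsilon n_j\en\Psi^r .\]

Finally, $X_B+Y_B$ has conditional mean zero at the left endpoint of $B$. We may therefore subtract from $X_B$ and $Y_B$ their conditional means without changing the sum. The centred $X_B$ add up to a function bounded by $2\lceil\epsilon n_j\rceil\le4\epsilon n_j$, which we include in $X_j$. The centred $Y_B$ are martingale differences in $A_1\cong L^r(\mathbb T)$, a space of martingale type $r$. Their sum $Y_j$ satisfies the required bound.
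\end{proof}

Martingale type $p$ would give the bound $CH^{1/p}$ in the next lemma. Sharing of the energy lowers the exponent.

\begin{Lem}\label{gain}
There is $c_1=c_1(p,q)$ such that, if $H\ge\max(2,J)$, $n_1\ge H^{c_1}$ and $n_{j+1}\ge H^{c_1}n_j$, then every simple $B_F$-valued process $\Psi$ satisfies
\[\E\Big\|\sum_{j\le J}n_j^{-1/p}\int_0^1\Psi\ud N_j\Big\|\le CH^{1/p-1/q}.\]
\end{Lem}

\begin{proof}
Apply (F2) to each value of $\Psi$. By approximation we may assume that $\Psi=\sum_l2^l\Psi_l$ is a finite sum, with $\Psi_l$ admissible and $\sum2^{lq}\en{\Psi_l}^r\le C$. Let $\epsilon=H^{-q/\gamma}$ and $c_1=cq/\gamma$. Lemma \ref{key} applied to $\Psi_l$ provides $\Theta_{l,j}$, $X_{l,j}$ and $Y_{l,j}$.

Since $\gamma/q+1/q=1/p<1$, (F1) and H\"older's inequality show that random functions with $\|f_l\|_\infty\le V2^l$ satisfy
\begin{equation}\label{rand}
\E\Big\|\sum_lf_l\Big\|\le C(\E V)^{\gamma/q}\Big(\sum_l2^{l\gamma}\,\E\|f_l'\|_r^r\Big)^{1/q}.
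\end{equation}
Let $n_jV_j$ be the number of jumps of $N_j$, so that $\E V_j=1$. Let $l_j$ be the least integer with $n_j^{1-1/p}\le2^{l_j}$. The identity $\gamma(1-1/p)+1-r/p=0$ gives
\begin{equation}\label{crit}
2^{l_j\gamma}\,n_j^{1-r/p}\le2 .
\end{equation}

We group the main terms as
\[W_k=\sum_j2^{k-l_j}n_j^{-1/p}\int_0^1\Theta_{k-l_j,j}\ud N_j,\qquad k\in\mathbb Z.\]
Then $\|W_k\|_\infty\le2^k\sum_jV_j$. By \eqref{bdg} and \eqref{crit},
\[\sum_k2^{k\gamma}\,\E\|W_k'\|_r^r\le C\sum_l2^{lq}\sum_j\en{\Theta_{l,j}}^r\le C .\]
Thus \eqref{rand} gives $\E\|\sum W_k\|\le CJ^{\gamma/q}\le CH^{1/p-1/q}$.

For the error terms fix $j$. The sum $X_{l,j}+Y_{l,j}$ is bounded by $2n_jV_j$, and its derivative is controlled by \eqref{bdg}. In addition to the bounds of Lemma \ref{key}, we therefore have
\[\E\|X_{l,j}'\|_r^r\le Cn_j\en{\Psi_l}^r,\qquad\|Y_{l,j}\|_\infty\le n_j(2V_j+8).\]
Apply \eqref{rand} with the index shifted by $l_j$, and use \eqref{crit}. This gives
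\[\E\Big\|\sum_l2^ln_j^{-1/p}X_{l,j}\Big\|\le C\epsilon^{\gamma/q},\qquad\E\Big\|\sum_l2^ln_j^{-1/p}Y_{l,j}\Big\|\le C\epsilon^{1/q}.\]
Both bounds are at most $C/H$, so their sum over $j$ is at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $M_j$ be the compensated sum of the jumps with modulus in $(2^{-j},2^{1-j}]$. For $k\ge0$ let $S_k=\{j:2^{-k-1}<w_j\le2^{-k}\}$. This set has at most $H_k=C2^{k\rho}$ elements, where we take $C\ge2$. Up to a process of finite variation, the given process is the $L^2$-convergent sum $\sum_k\sum_{j\in S_k}M_j$.

Fix $k$, and put $n_j=2^{jp-k+1}$ for $j\in S_k$. On an extension of the probability space, we modify $M_j$ in three steps. We subtract an independent copy. We replace each jump $\beta$ by a random value $\pm2^{1-j}$ with mean $\beta$. We add independent symmetric jumps $\pm2^{1-j}$ to bring the total rate up to $n_j$. The result is $2^{1-j}N_j$, where the $N_j$ are independent signed Poisson processes for the enlarged filtration. The conditional expectation of $2^{1-j}N_j$ given the original $\sigma$-field is $M_j$. For simple $B_F$-valued $\Psi$, Jensen's inequality thus gives
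\[\E\Big\|\sum_{j\in S_k}\int_0^1\Psi\ud M_j\Big\|\le C2^{-k/p}\,\E\Big\|\sum_{j\in S_k}n_j^{-1/p}\int_0^1\Psi\ud N_j\Big\| .\]

At most $C(k+1)$ indices satisfy $n_j<H_k^{c_1}$. By Lemma \ref{type}, each of them contributes at most $C$ to the last expectation. The other indices split into at most $C(k+1)$ residue classes in which consecutive rates differ by a factor of at least $H_k^{c_1}$. By Lemma \ref{gain}, the left side is therefore at most
\[C(k+1)\,2^{-k/p}\,2^{k\rho(1/p-1/q)} .\]
This is summable in $k$, because $\rho<q/(q-p)$. The integrals are thus bounded in $L^1$, uniformly in $\Psi$.
\end{proof}

Theorems \ref{main}, \ref{nec} and \ref{counter} together give the classification announced in the introduction.

\begin{Cor}
Let $1\le p<2$. A real L\'evy process is an integrator in some Banach space of optimal martingale type $p$ if and only if it has no Gaussian part and the sequence \eqref{w} belongs to $\ell^1$ when $p=1$, or to $\bigcup_{\rho<\infty}\ell^\rho$ when $p>1$.
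\end{Cor}

\begin{Exa}
Let $1<p<2$ and consider a pure jump process whose L\'evy measure has density $|\beta|^{-1-p}(\log(1/|\beta|))^{-b}$ near $0$, so that $w_j\asymp j^{-b}$. It is an integrator in every space of optimal martingale type $p$ if $b>1$, and in some but not all of them if $0<b\le1$. If $\log$ is replaced by $\log\log$, it is an integrator in none of them, whatever the value of $b$.
\end{Exa}

\begin{Rem}
For a single space whose type exceeds its optimal martingale type $p>1$, we have a sufficient and a necessary condition, but no exact criterion. We have also not decided whether the exponent in Theorem \ref{nec}(b) is optimal for each given $p_1$.
\end{Rem}

\end{document}
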